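# Relaxation rates of ordinal quantifiers for chaotic pseudo random number generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keeping one iterate out of every $d$ (Skipping) is a standard way to improve a chaotic pseudo random number generator (PRNG). The Bandt–Pompe quantifiers have been proposed, on numerical grounds, as measures of the resulting mixing constant. We determine what they actually measure. For analytic expanding maps with full branches, the probability of every ordinal pattern is the trace of an explicit operator. Its expansion in $d$ involves precisely the products of eigenvalues of a hierarchy of transfer operators, of which the Perron–Frobenius operator is only the first. The relaxation rate is set by the mixing constant for piecewise linear maps, but not in general: the quantifiers can rank two generators with uniform histograms in the order opposite to their mixing constants. We also show that the long patterns of an exponentially mixing piecewise monotone map of entropy $h$ cannot relax at an exponential rate faster than $e^{-2hd}$. The Logistic Map attains this limit.

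## I. Introduction

A chaotic map is a cheap source of irregular numbers, but its raw output makes a poor PRNG. The histogram need not be flat, and each value visibly determines the next one. The second defect is usually treated by **Skipping**, that is, by replacing the map $f$ with its iterate $f^d$. To choose $f$ and $d$ one needs a quantifier whose response to Skipping is understood.

De Micco, Larrondo, Plastino and Rosso [1], continuing Ref. [2], compared ten quantifiers on the iterates of the Logistic Map (LOG) and of the Three Way Bernoulli Map (TWB). They identified two useful classes. The first responds to the invariant measure. The second, which contains the Bandt–Pompe quantifiers [3] and the diagonal measures of Recurrence Plots, was taken to respond to the mixing constant $r_{mix}$ alone. This classification rests on numerical results for the two maps. A later study of Skipping [4] is numerical as well.

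The rigorous theory of ordinal patterns of interval maps deals with a fixed delay. It covers the growth of the permutation entropy with the pattern length [5], forbidden patterns [6], and the distributions that can be realized [7]. Dependence on the delay is understood for Gaussian processes [8]. We know of no corresponding result for a general class of nonlinear maps.

Other tools come from spectral theory. Transfer operators of analytic maps have computable traces [9,10]. Slipantschuk, Bandtlow and Just [11] proved that $r_{mix}\ge e^{-2h}$ for piecewise linear Markov maps of entropy $h$, and that $r_{mix}\ge e^{-h}$ if all slopes have the same sign. They also found nonlinear maps with explicit spectra [12]. These results concern smooth observables. An ordinal pattern is a discontinuous function of several times, and we shall see that this changes the answer.

Here we address two questions: 1) *how fast do the ordinal patterns of $f^d$ become equiprobable?* 2) *which maps are the best in this respect?*

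Section II introduces the maps and their transfer operators. Section III states and proves the general results. Section IV applies them to LOG, TWB and a nonlinear deformation of TWB, and Sec. V collects the conclusions. All statements refer to infinitely long series and exact arithmetic.

## II. Statistical properties of a chaotic map and its iterates

Let $f$ have $b\ge2$ branches, each of which maps onto $[0,1]$. Suppose that the inverse branches $g_1,\dots,g_b$ are real-analytic on $[0,1]$, with $0<|g_i'|<1$. Then $f$ is mixing for an invariant measure $\mu$ with positive analytic density [13].

Increasing changes of variable do not alter ordinal patterns, so we use $\mu([0,x])$ as coordinate. Lebesgue measure is then invariant and $\sum_i|g_i'|=1$. We call $\mathcal A$ the class of maps that an increasing homeomorphism brings to this normalized form, and we always work in that form. The class contains TWB. It also contains LOG, which becomes the tent map.

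Write $F=f^d$. Its inverse branches $g_v$ are indexed by the words $v\in\{1,\dots,b\}^d$. The *cell* $I_v=g_v([0,1])$ has *level* $d$ and length $p_v$. Let $s_v=\pm1$ be the sign of $g_v'$, and let $\gamma_v$ be the value of $g_v'$ at the fixed point of $g_v$.

Fix a small convex complex neighborhood $\Omega$ of $[0,1]$ on which $|g_i'|\le\theta<1$ and which every $g_i$ maps compactly into itself. In operator formulas, $|g_v'|$ stands for the holomorphic function $s_vg_v'$. By bounded distortion, $g_v'$ is comparable in modulus to $p_v$ throughout $\Omega$. Consequently

$$\sum_v p_v^k\asymp\lambda_k^d,\qquad \lambda_k=e^{-(k-1)K_k},\tag{1}$$

where $K_k$ is the Rényi entropy of order $k$. We have $1=\lambda_1>\lambda_2>\lambda_3>\cdots$. The Cauchy–Schwarz inequality gives $\lambda_2^2\le\lambda_3$.

Let $\mathcal H_n$ be the Hilbert space of square-integrable holomorphic functions on $\Omega^n$. We use the following known facts [9,10]. Restriction to a relatively compact subdomain is of trace class. If $\psi$ maps $\Omega^n$ compactly into itself, and $\psi$ and $\omega$ are holomorphic and continuous up to the boundary, then $u\mapsto\omega\cdot(u\circ\psi)$ is of trace class. Its trace is

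$$\frac{\omega(z^*)}{\det\left(I-\psi'(z^*)\right)},\tag{2}$$

where $z^*$ is the unique fixed point of $\psi$.

On $\mathcal H_1$ define

$$\mathcal L_ku=\sum_{i=1}^b s_i\,(g_i')^k\,u\circ g_i,\qquad k\ge1.$$

By Eq. (2),

$$\operatorname{tr}\mathcal L_k^d=\sum_v\frac{s_v\gamma_v^k}{1-\gamma_v}.\tag{3}$$

The first of these, $\mathcal L=\mathcal L_1$, is the Perron–Frobenius operator. Its eigenvalue $1$ is simple. As in the table of Ref. [1], $r_{mix}<1$ denotes the largest modulus of its other eigenvalues.

For $k\ge2$, let $r_k$ be the spectral radius of $\mathcal L_k$, which equals $\limsup_d|\operatorname{tr}\mathcal L_k^d|^{1/d}$. Equations (1) and (3) give $r_k\le\lambda_k$, with equality when $k$ is odd or all branches increase. In particular $r_3=\lambda_3$.

Let $\Sigma$ be the set of all finite products of nonzero eigenvalues of $\mathcal L_1,\mathcal L_2,\dots$. It accumulates only at $0$. The largest modulus in $\Sigma\setminus\{1\}$ is

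$$r_{BP}=\max\{r_{mix},\,r_2,\,r_3\}.\tag{4}$$

## III. Quantifiers for the skipped map

### A. Quantifiers based on ordinal patterns

Let $x_t=F^t(x_0)$. For $\pi\in S_D$, let $P_d(\pi)$ be the probability that $(x_0,\dots,x_{D-1})$ has the order type $\pi$. By ergodicity, this is the Bandt–Pompe frequency along almost every orbit. Put

$$\delta_D(d)=\frac12\sum_\pi\Big|P_d(\pi)-\frac1{D!}\Big|,\qquad r^{(D)}=\limsup_{d\to\infty}\delta_D(d)^{1/d}.$$

Both are nondecreasing in $D$, because a long pattern determines the shorter ones.

The quantifiers of Ref. [1] are the normalized entropy $H^{(BP)}$ and the complexity $C^{(BP)}=Q_JH^{(BP)}$. Here $Q_J$ is a constant $Q_0$ times the Jensen–Shannon divergence from the uniform distribution. With $\chi^2=D!\sum_\pi(P_d(\pi)-1/D!)^2$, Taylor expansion at fixed $D$ gives

$$1-H^{(BP)}\sim\frac{\chi^2}{2\ln D!},\qquad C^{(BP)}\sim\frac{Q_0\chi^2}{8}.$$

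Both are therefore comparable to $\delta_D(d)^2$, and their decay factor per skipped iterate is $(r^{(D)})^2$.

**Theorem 1.** *Let $f\in\mathcal A$.*

*(a) For every pattern $\pi\in S_D$ there are polynomials $c_{\pi,\zeta}$ such that, for every $\rho>0$,*

$$P_d(\pi)=\frac1{D!}+\sum_{\zeta\in\Sigma\setminus\{1\},\ |\zeta|\ge\rho}c_{\pi,\zeta}(d)\,\zeta^d+o(\rho^d).\tag{5}$$

*(b) Every $\zeta\in\Sigma\setminus\{1\}$ occurs: for each sufficiently large $D$, some $\pi\in S_D$ has $c_{\pi,\zeta}\not\equiv0$.*

**Theorem 2.** *Let $f\in\mathcal A$. Then $r^{(D)}\le r_{BP}$ for all $D$, with equality for all sufficiently large $D$. For every $D\ge18$,*

$$r^{(D)}\ge\max\{r_{mix}^2,\,r_3\}\ge r_{BP}^2.\tag{6}$$

The first part of the next result needs neither analyticity nor full branches.

**Theorem 3.** *(a) Let $f$ have finitely many monotone pieces and a nonatomic invariant measure $\mu$ of Kolmogorov–Sinai entropy $h$. Suppose that, for some $\eta<1$,*

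$$|\mu(I\cap f^{-j}B)-\mu(I)\mu(B)|=O(\eta^j)\tag{7}$$

*uniformly over intervals $I$ and Borel sets $B$. Then, for all sufficiently large $D$,*

$$\liminf_{d\to\infty}\delta_D(d)^{1/d}\ge e^{-2h}.$$

*(b) For $f\in\mathcal A$, one has $r_{BP}=e^{-2h}$ if and only if the normalized map has slopes $\pm b$ and $|\sum_is_i|\le1$. If all branches increase, then $r_{BP}\ge e^{-h}$, with equality only for $bx \bmod 1$.*

Condition (7) is the usual exponential decay of correlations for observables of bounded variation. It is known for mixing piecewise expanding maps and for mixing Collet–Eckmann unimodal maps [14].

### B. A transfer operator for $n$ ordered points

Split the cube $(0,1)^n$ into the open simplices $\Delta_\sigma$, $\sigma\in S_n$, on which the coordinates have a fixed order. For an $n$-tuple of words $w=(w_0,\dots,w_{n-1})$ of length $d$, set

$$g_w(y)=\big(g_{w_0}(y_0),\dots,g_{w_{n-1}}(y_{n-1})\big).$$

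Coordinates that receive different words are ordered as their cells are. Coordinates that receive the same word $v$ keep their mutual order if $s_v=1$ and reverse it if $s_v=-1$. Thus $g_w$ maps each $\Delta_\sigma$ into a single simplex, which we call $\Delta_{w\sigma}$.

It follows that the Perron–Frobenius operator of $f\times\dots\times f$ preserves the functions that are analytic on each simplex separately. It defines a trace class operator $\mathcal M$ on $\mathcal K_n=\bigoplus_{\sigma\in S_n}\mathcal H_n$, with

$$(\mathcal M^du)_\sigma(y)=\sum_w\Big(\prod_t|g_{w_t}'(y_t)|\Big)\,u_{w\sigma}(g_w(y)).\tag{8}$$

The following lemma is a nonlinear counterpart of the formula for the eigenvalues of biased riffle shuffles [15].

**Lemma 1.** *The nonzero eigenvalues of $\mathcal M$ belong to $\Sigma$, and $1$ is simple. Every element of $\Sigma$ is an eigenvalue of $\mathcal M$ for some $n$. More precisely,*

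$$\operatorname{tr}\mathcal M^d=\sum_{\tau\in S_n}\ \prod_{c\text{ cycle of }\tau}T_{|c|},\tag{9}$$

*where*

$$T_1=\operatorname{tr}\mathcal L_1^d,\qquad T_m=\sum_{k\ge m}\binom{k-2}{m-2}\operatorname{tr}\mathcal L_k^d\quad(m\ge2).$$

*Proof.* By Eqs. (2) and (8),

$$\operatorname{tr}\mathcal M^d=\sum_wN(w)\prod_t\frac{|\gamma_{w_t}|}{1-\gamma_{w_t}},$$

where $N(w)$ counts the $\sigma$ with $w\sigma=\sigma$. This number is a product over the distinct words in $w$. A word $v$ used $m$ times contributes $m!$ if $s_v=1$. If $s_v=-1$, it contributes $1$ when $m=1$ and $0$ otherwise. In all cases the factor equals

$$\sum_{\tau\in S_m}\ \prod_{c\text{ cycle of }\tau}s_v^{|c|-1}.$$

Interchanging the sums gives Eq. (9) with

$$T_m=\sum_vs_v^{m-1}\frac{|\gamma_v|^m}{(1-\gamma_v)^m}=\sum_v\frac{s_v\gamma_v^m}{(1-\gamma_v)^m}.$$

For $m\ge2$, insert $\gamma^m(1-\gamma)^{1-m}=\sum_{k\ge m}\binom{k-2}{m-2}\gamma^k$ and use Eq. (3). This gives the stated form of $T_m$.

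The trace norm of $\mathcal L_k$ is $O(\theta^k)$. By Lidskii's theorem, the right side of Eq. (9) is therefore the $d$th power sum of an absolutely summable family of products of eigenvalues, with nonnegative integer multiplicities. Power sums determine the nonzero members of such a family, so these are the eigenvalues of $\mathcal M$.

The value $1$ arises only once, from the identity permutation. A prescribed product is obtained by using a fixed point for each factor from $\mathcal L_1$ and a 2-cycle for each other factor. ∎

### C. The trace formula

Take $n=D-1$. A pattern $\pi$ of $(x_0,\dots,x_n)$ determines the order type $\pi^-$ of $x=(x_0,\dots,x_{n-1})$ and the order type $\pi^+$ of $(x_1,\dots,x_n)$. Let $x_-$ and $x_+$ be the coordinates of $x$ that $\pi$ places immediately below and above $x_n$. If there is none, use $0$ or $1$, respectively. Define

$$(A_\pi u)_{\pi^-}(x)=\int_{x_-}^{x_+}u_{\pi^+}(x_1,\dots,x_{n-1},y)\,dy,$$

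with all other components zero.

Since $\Omega$ is convex, $A_\pi$ is bounded on bounded holomorphic functions. The operator $\mathcal M$ is a trace class restriction followed by a bounded map into such functions. Hence $A_\pi\mathcal M$ is of trace class.

**Lemma 2.** *For all $d\ge1$,*

$$P_d(\pi)=\operatorname{tr}\big(A_\pi\mathcal M^d\big).\tag{10}$$

*Proof.* An orbit with itinerary $w$ and endpoint $x_n=y$ has

$$x_t=X_t(y):=g_{w_t}\circ\dots\circ g_{w_{n-1}}(y).$$

Write $X=(X_0,\dots,X_{n-1})$, and let $Y_w$ be the set of $y$ for which $(X(y),y)$ has pattern $\pi$. This set is empty unless $w\pi^+=\pi^-$. Therefore

$$P_d(\pi)=\sum_{w:\ w\pi^+=\pi^-}\int_{Y_w}|X_0'(y)|\,dy.\tag{11}$$

The same $w$ make up the only diagonal block of $A_\pi\mathcal M^d$. We compare the two sums term by term.

Parametrize the integral in $A_\pi$ by $\ell_\xi(x)=(1-\xi)x_-+\xi x_+$, with $0\le\xi\le1$. The term belonging to $w$ becomes an integral over $\xi$ of weighted composition operators, with maps

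$$\psi_\xi(x)=g_w\big(x_1,\dots,x_{n-1},\ell_\xi(x)\big).$$

These operators factor through one trace class restriction and depend continuously on $\xi$. The trace therefore commutes with the integral.

The fixed point of $\psi_\xi$ is $X(y_\xi)$, where $y_\xi$ is the unique fixed point of the contraction $y\mapsto\ell_\xi(X(y))$. The weight at that point is $(x_+-x_-)|X_0'(y_\xi)|$. The matrix $\psi_\xi'$ is a superdiagonal matrix plus a matrix of rank one in the last row. The matrix determinant lemma gives

$$\det(I-\psi_\xi')=1-\partial_y\,\ell_\xi(X(y))\big|_{y=y_\xi}>0.$$

Implicit differentiation of $y_\xi=\ell_\xi(X(y_\xi))$ gives

$$\frac{dy_\xi}{d\xi}=\frac{x_+-x_-}{\det(I-\psi_\xi')}.$$

By Eq. (2), the trace of the term belonging to $w$ is thus

$$\int_0^1|X_0'(y_\xi)|\,\frac{dy_\xi}{d\xi}\,d\xi.\tag{12}$$

It remains to identify the range of $y_\xi$. If $x\in\overline\Delta_{\pi^-}$, then $(x,\ell_\xi(x))\in\overline\Delta_\pi$. Since $w\pi^+=\pi^-$, it follows that $\psi_\xi(x)\in\overline\Delta_{\pi^-}$. This closed simplex is therefore invariant and contains the fixed point. Hence $(X(y_\xi),y_\xi)\in\overline\Delta_\pi$, and $y_\xi$ is nondecreasing in $\xi$.

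Conversely, every $y\in Y_w$ lies between its neighbors $x_-$ and $x_+$, so it equals $y_\xi$ for some $\xi$. Ties among the coordinates occur for only finitely many $y$, since a tie forces one coordinate to be the fixed point of a contraction. So $y_\xi$ sweeps $Y_w$ up to a finite set, and (12) equals the corresponding term of Eq. (11). ∎

*Proof of Theorem 1(a).* Write $A_\pi\mathcal M^d=(A_\pi\mathcal M)\mathcal M^{d-1}$ and split off the finitely many spectral projections with $|\zeta|\ge\rho$. Each of them contributes a polynomial in $d$ times $\zeta^d$, and the rest is $o(\rho^d)$. By Lemma 1, all these $\zeta$ lie in $\Sigma$.

The projection for $\zeta=1$ is $u\mapsto(\int u)\mathbf 1$. It contributes $\int_{\Delta_{\pi^-}}(x_+-x_-)\,dx=1/D!$. ∎

### D. Independent copies within a single series

For the lower bounds we let distant parts of one long pattern act as independent samples. This subsection and the next also cover the maps of Theorem 3(a). For those maps we again use the coordinate $\mu([0,x])$, which preserves order and piecewise monotonicity up to null sets. The cells $I_v$ are the itinerary intervals of the $b$ monotone pieces.

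The function $\mathcal L^j1_I(y)$ is the conditional probability of $x\in I$ given $f^j(x)=y$. We use a dependence coefficient of the type introduced in Ref. [16],

$$\beta(j)=\int_0^1\sup_I\big|\mathcal L^j1_I(y)-|I|\big|\,dy,$$

where the supremum is over intervals. It is nonincreasing in $j$, because $\mathcal L$ is positive and preserves integrals.

Under condition (7), compare the conditional distribution function with the uniform one at $M$ equally spaced points. Monotonicity gives $\beta(j)=O(M\eta^j+1/M)$, so

$$\beta(j)=O(\eta^{j/2}).\tag{13}$$

For $f\in\mathcal A$ we have the sharper bound

$$\beta(j)=O(\rho^j)\quad\text{for every }\rho>\max\{r_{mix},\,r_3^{1/3}\}.\tag{14}$$

Indeed, an interval is a union of at most $2b$ cells of each level $l\le j$ and of two pieces contained in cells of level $j$. For a cell of level $l$, Eq. (1) gives $p_v=O(r_3^{l/3})$, and $\mathcal L^l1_{I_v}=|g_v'|$ has norm $O(p_v)$ in $\mathcal H_1$. Therefore $\mathcal L^j1_{I_v}-p_v=O(p_v\rho^{j-l})$ uniformly on $[0,1]$. The two remaining pieces contribute $O(r_3^{j/3})$. Summing over $l$ proves Eq. (14).

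Consider $J$ groups of numbers, each of which is either a single point $Z_j$ or a pair $(Z_j,F(Z_j))$. A *comparison event* is a Boolean combination of inequalities between members of different groups. Its *free probability* is computed with independent uniform $Z_j$.

Alternatively, lay the groups along one orbit of $F$, with $G$ steps from the last member of each group to the first member of the next. If there are $J_2$ pairs, the event becomes a set $\mathcal E$ of patterns of any length

$$D\ge1+(J-1)G+J_2.$$

This set does not depend on $d$.

**Lemma 3.** *The free probability differs from $P_d(\mathcal E)$ by $O(b^d\beta(Gd))$. For $f\in\mathcal A$, the difference is $O(\beta(Gd))$.*

*Proof.* Replace the groups by independent copies one at a time, starting with the earliest. When group $j$ is replaced, condition on the earlier groups, which are already independent, and on $Z_{j+1}=y$, which determines the later ones.

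If group $j$ is a single point, the event is a bounded union of intervals for $Z_j$. After integration over $y$, the change in probability is $O(\beta(Gd))$.

If group $j$ is a pair, the event is a bounded disjoint union of sets $\{Z_j\in I,\ F(Z_j)\in I'\}$. Each of these consists of at most $b^d$ intervals for $Z_j$, which gives the first bound.

For $f\in\mathcal A$, the probability of such a set given $F(Z_j)=z$ is

$$1_{I'}(z)\sum_v|g_v'(z)|\,1_I(g_v(z)).$$

By bounded distortion and Cauchy's estimate, this function has variation $O(\sum_vp_v)=O(1)$. We must compare its integrals against the conditional law of $z$ given $y$ and against the uniform law. They differ by at most its variation times the supremum that defines $\beta(Gd)$. Integration over $y$ gives the second bound. ∎

*Proof of Theorem 1(b).* By Lemma 1, $\zeta$ is an eigenvalue of $\mathcal M$ for some $n$. Let $\Pi$ be its spectral projection.

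Since $\Omega$ is convex, polynomials are dense in $\mathcal H_n$. So there is a $u\in\mathcal K_n$, equal to a monomial $p$ on one simplex $\Delta_\sigma$ and to zero on the others, with $\Pi u\ne0$. A nonzero analytic function cannot be orthogonal to all monomials on a simplex. Hence $\int_{\Delta_{\sigma'}}q\,\Pi u\ne0$ for some monomial $q$ and some $\sigma'$.

Let $Z$ be uniform in the cube, with $F$ acting coordinatewise, and set

$$m(d)=\int_{\Delta_{\sigma'}}q\,\mathcal M^du=\mathbb E\big[p(Z)\,1_{\Delta_\sigma}(Z)\,q(FZ)\,1_{\Delta_{\sigma'}}(FZ)\big].\tag{15}$$

In the spectral expansion of $m(d)$, the polynomial multiplying $\zeta^d$ is nonzero, because its value at $d=0$ is nonzero.

Each linear factor of $p$ or $q$ is the probability that an additional independent uniform point lies below the corresponding coordinate. Thus $m(d)$ is the free probability of a comparison event. By Lemma 3 and Eq. (14), we can choose $G$ so that

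$$m(d)=P_d(\mathcal E)+o(|\zeta|^d).$$

An exponential polynomial whose bases all have modulus at least $|\zeta|$ cannot be $o(|\zeta|^d)$ unless it vanishes identically. Comparison with Eq. (5) gives $\sum_{\pi\in\mathcal E}c_{\pi,\zeta}\not\equiv0$. ∎

### E. Limits on the speed of relaxation

We use the measure of dependence of Hoeffding and of Blum, Kiefer and Rosenblatt [17]:

$$W_d=\iint\Xi(x,y)^2\,dx\,dy,\qquad \Xi(x,y)=\operatorname{Prob}(Z<x,\ F(Z)<y)-xy.$$

Consider the comparison events

$$E_1=\{Z_1,Z_2<Z_3;\ \ F(Z_1),F(Z_2)<Z_4\},$$

$$E_2=\{Z_1,Z_2<Z_3;\ \ F(Z_1),Z_5<Z_4\}.$$

Expanding the square gives, in terms of free probabilities,

$$W_d=\big(\operatorname{Prob}E_1-\tfrac19\big)-2\big(\operatorname{Prob}E_2-\tfrac19\big).$$

When all patterns are equiprobable, both associated sets of patterns have probability $1/9$. Both fit in length $4G+2$. Hence

$$W_d\le3\,\delta_D(d)+\varepsilon_d\qquad(D\ge4G+2),\tag{16}$$

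where $\varepsilon_d$ obeys the bounds of Lemma 3.

On the other hand, determinism keeps $W_d$ away from zero. For $1/3\le y\le2/3$, the derivative $\partial_x\Xi=1_{\{F(x)<y\}}-y$ has modulus at least $1/3$, and it changes value at most once in each cell. So $I_v$ contains an interval of length at least $p_v/2$ on which $\Xi$ is affine, with slope at least $1/3$ in modulus. This gives

$$\int_{I_v}\Xi^2\,dx\ge\frac19\cdot\frac{(p_v/2)^3}{12}.$$

Summing over $v$ and integrating over $y$,

$$W_d\ge\frac1{2592}\sum_vp_v^3.\tag{17}$$

*Proof of Theorem 2.* The first assertion follows from Theorem 1 and Eq. (4).

Equations (1) and (17) give $\limsup_d W_d^{1/d}\ge r_3$. Next, take $n=1$ in Eq. (15), with $|\zeta|=r_{mix}$ if $r_{mix}>0$. Integration by parts gives

$$\operatorname{Cov}\big(p(Z),q(FZ)\big)=\iint p'(x)q'(y)\,\Xi(x,y)\,dx\,dy.$$

The left side contains the term $\zeta^d$, so the Cauchy–Schwarz inequality yields $\limsup_d W_d^{1/d}\ge r_{mix}^2$.

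Now choose $G=4$ in Eq. (16), which requires $D\ge18$. By Eq. (14),

$$\limsup_d\varepsilon_d^{1/d}\le\max\{r_{mix}^4,\,r_3^{4/3}\}<\max\{r_{mix}^2,\,r_3\}.$$

This proves the first inequality in (6). The second follows from $r_2^2\le\lambda_2^2\le r_3$ and $r_3^2\le r_3$. ∎

*Proof of Theorem 3.* (a) Jensen's inequality gives

$$\sum_vp_v^3\ge\exp\Big(2\sum_vp_v\ln p_v\Big).$$

The quantity $-d^{-1}\sum_vp_v\ln p_v$ converges to a limit not exceeding $h$. Choose $G$ with $b\,\eta^{G/2}<e^{-2h}$, and combine Eqs. (13), (16) and (17).

(b) Put $\phi=\ln|f'|$. The measure $\mu$ is the equilibrium state of $-\phi$, and $h=\int\phi\,d\mu$. The number $\ln\lambda_k$ is the pressure of $-k\phi$. By the variational principle, $\lambda_k\ge e^{-(k-1)h}$, with equality only if $\mu$ is also the equilibrium state of $-k\phi$.

Two Hölder potentials on a full shift share their equilibrium state only if their difference is cohomologous to a constant [18]. For $k\ge2$, equality thus forces $\mu$ to be the measure of maximal entropy. Then $p_v=b^{-d}$ for all cells, and the normalized map has slopes $\pm b$.

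Apply this with $k=3$, and with $k=2$ when all branches increase. For maps with slopes $\pm b$ one has $h=\ln b$, and Eq. (18) below gives

$$r_{BP}=b^{-2}\max\Big\{\Big|\sum_is_i\Big|,\,1\Big\}.$$

Both claims follow. ∎

### F. Quantifiers based on Recurrence Plots

For comparison, we recall the known link between recurrences and $K_2$ [19], in the normalized coordinate. Let $R_l$ be the probability that two independent orbits of $F$ stay within a distance $\varepsilon$ for $l$ consecutive samples. With minimal line length 2,

$$DET=\frac{2R_2-R_3}{R_1},$$

which lies between $R_2/R_1$ and $2R_2/R_1$. As $\varepsilon\to0$,

$$\frac{R_2}{R_1}\to\int_0^1\frac{dx}{|F'(x)|}\asymp\lambda_2^d.$$

In this limit $DET$ measures $K_2$.

## IV. Application to the Logistic Map, the Three Way Bernoulli Map and a nonlinear deformation

### A. Piecewise linear maps

Suppose that the branches are linear, with widths $p_i$. Then $\gamma_v=s_vp_v$, and Eq. (3) becomes

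$$\operatorname{tr}\mathcal L_k^d=\sum_{j\ge k}\Lambda_j^d,\qquad \Lambda_j=\sum_is_i^{j-1}p_i^j.$$

Every nonzero eigenvalue of every $\mathcal L_k$ is therefore a Perron–Frobenius eigenvalue, and

$$r_{BP}=r_{mix}=\max\{|\Lambda_2|,\,\Lambda_3\}.\tag{18}$$

Both maps tested in Ref. [1] belong to this special family after normalization. For them the rate is already attained by short patterns.

- **LOG** has $r_{mix}=1/4$, which is smaller than the numerical estimate used in Ref. [1]. With $B=2^d$, the tent map satisfies $F(x)>x$ on the intervals $\big(\frac j{B-1},\frac{j+2}{B+1}\big)$, for $j=0,2,\dots,B-2$. Adding their lengths gives
$$\operatorname{Prob}(x_0<x_1)=\frac12+\frac1{2(4^d-1)}.$$
Hence $r^{(D)}=1/4=e^{-2h}$ for all $D\ge2$.

- **TWB** has $r_{mix}=1/3$. With $B=3^d$, one has $x_1<x_2$ when $x_1\in\big(\frac j{B-1},\frac{j+1}B\big)$, for $0\le j\le B-2$. On that interval, $x_0<x_1$ has conditional probability $(j+1)/B$. Summing gives
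$$\operatorname{Prob}(x_0<x_1<x_2)=\frac16+\frac1{6\cdot3^d}.$$
Hence $r^{(D)}=1/3=e^{-h}$ for all $D\ge3$.

At the customary length $D=6$, the decay factor of $C^{(BP)}$ is thus $1/16$ for LOG and $1/9$ for TWB.

### B. A nonlinear deformation of TWB

For $0\le a<1$, let

$$f_a(x)=3x+\frac1\pi\arctan\frac{a\sin2\pi x}{1-a\cos2\pi x}\pmod 1.$$

This is the action of the Blaschke product $z^2(z-a)/(1-az)$ on the unit circle. It preserves Lebesgue measure, because the product fixes the origin. Also $f_a'>2$, so $f_a\in\mathcal A$, and $f_0$ is TWB.

The Perron–Frobenius spectrum of such maps is known [12]. It can be recovered from the rational fixed point formula [20], which states that $\sum1/(1-\text{multiplier})=1$ when no multiplier equals 1. The fixed points $0$ and $\infty$ have multiplier $0$. So the fixed points of $F$ on the circle satisfy $\sum1/(F'-1)=1$. On the interval, the point $0\equiv1$ is counted twice. Hence

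$$\operatorname{tr}\mathcal L^d=1+\frac1{f_a'(0)^d-1},\qquad r_{mix}=\frac1{f_a'(0)}=\frac{1-a}{3-a}.$$

For $a>0$, Jensen's inequality gives $h<\ln\int f_a'=\ln3$. The bounds on $\lambda_k$ in the proof of Theorem 3(b) then give

$$r_{mix}<\tfrac13<r_2=r_{BP},\qquad r_3>\tfrac19.\tag{19}$$

As $a\to1$, these generators approach the ideal of Ref. [1], namely a uniform histogram and $r_{mix}=0$. Nevertheless $r^{(D)}>1/9$ for all $D\ge18$, and $r^{(D)}>1/3$ for large $D$. For small $a$, the discrepancy already appears at $D=3$.

**Proposition 4.** *For all sufficiently small $a>0$ and every $D\ge3$, the map $f_a$ has $r^{(D)}=r_2>1/3>r_{mix}$.*

*Proof.* Take $n=2$ and let $\pi$ be the increasing pattern. Near $a=0$, the operator $\mathcal M$ depends continuously on $a$ in norm, also as a map into bounded holomorphic functions.

At $a=0$, Eq. (9) shows that $1/3$ has multiplicity three and that all other eigenvalues except $1$ are at most $1/9$. For small $a$, let $\Pi_a$ be the rank-three spectral projection for the disc $|z-1/3|<1/9$. Its range contains $\varphi(y_0)$ and $\varphi(y_1)$, where $\mathcal L\varphi=r_{mix}\varphi$. By Eq. (19), the third eigenvalue $\zeta_a$ has modulus $r_2$ when $a>0$.

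Let $Eu=\int u\,dy_1+\int u\,dy_0$ be the sum of the two marginals. It commutes with $\mathcal M$, because Lebesgue measure is invariant. On the range of $\Pi_a$, it is a projection onto the span of $\varphi(y_0)$ and $\varphi(y_1)$. So $\Pi_a'=(1-E)\Pi_a$ has rank one and is continuous in $a$. For $a>0$ it is the spectral projection of $\zeta_a$. By Lemma 2, the coefficient of $\zeta_a^d$ in $P_d(\pi)$ is the continuous function $c(a)=\operatorname{tr}(A_\pi\Pi_a')$.

At $a=0$, define

$$\Phi=\operatorname{sgn}(y_1-y_0)-2(y_1-y_0),\qquad \nu(u)=\frac12\int_0^1(u_<-u_>)(x,x)\,dx,$$

where $u_<$ and $u_>$ are the components on $y_0<y_1$ and $y_0>y_1$. Equation (8) gives $\mathcal M\Phi=\Phi/3$ and $\nu\circ\mathcal M=\nu/3$. Moreover $E\Phi=0$, $\nu\circ E=0$ and $\nu(\Phi)=1$. Thus $\Pi_0'u=\nu(u)\Phi$.

The only nonzero component of $A_\pi\Phi$ is

$$(A_\pi\Phi)_<(x_0,x_1)=\int_{x_1}^1\big[1-2(y-x_1)\big]\,dy=x_1(1-x_1).$$

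Hence $c(0)=\nu(A_\pi\Phi)=1/12$, and $c(a)\ne0$ for small $a$. This gives $r^{(3)}\ge r_2$. Monotonicity in $D$ and Theorem 2 complete the proof. ∎

Thus $f_a$ has the same histogram as TWB and a smaller mixing constant, yet its Bandt–Pompe quantifiers relax more slowly. By Sec. III F, so does $DET$.

## V. Conclusions

We have established the following.

1. For analytic expanding maps with full branches, ordinal pattern probabilities under Skipping are given by the trace formula (10). The exponents that occur in them are exactly the elements of $\Sigma$.
2. For sufficiently long patterns, $1-H^{(BP)}$ and $C^{(BP)}$ have the decay factor $\max\{r_{mix},r_2,r_3\}^2$. Reading them as measures of $r_{mix}$, as proposed in Ref. [1], is correct at the level of rates for the piecewise linear members of $\mathcal A$, including LOG and TWB. It fails for maps arbitrarily close to TWB, at every length $D\ge3$.
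3. No exponentially mixing piecewise monotone map of entropy $h$ makes its long patterns relax with a factor smaller than $e^{-2h}$. LOG attains this bound. Within $\mathcal A$, TWB attains the corresponding bound $e^{-h}$ for increasing branches.

For a general map in $\mathcal A$, we have no explicit value for the length at which $r^{(D)}$ reaches $r_{BP}$, although Eq. (6) holds from $D=18$ on. We have not extended the trace formula to maps without full branches.

## References

[1] L. De Micco, H. A. Larrondo, A. Plastino and O. A. Rosso, *Quantifiers for randomness of chaotic pseudo random number generators*, arXiv:0812.2250.

[2] L. De Micco, C. M. González, H. A. Larrondo, M. T. Martín, A. Plastino and O. A. Rosso, Physica A **387**, 3373 (2008).

[3] C. Bandt and B. Pompe, Phys. Rev. Lett. **88**, 174102 (2002).

[4] M. Antonelli, L. De Micco, H. A. Larrondo and O. A. Rosso, Entropy **20**, 135 (2018).

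[5] C. Bandt, G. Keller and B. Pompe, Nonlinearity **15**, 1595 (2002).

[6] J. M. Amigó, S. Elizalde and M. B. Kennel, J. Combin. Theory Ser. A **115**, 485 (2008).

[7] A. Abrams, E. Babson, H. Landau, Z. Landau and J. Pommersheim, *Distributions of order patterns of interval maps*, arXiv:1003.5561.

[8] C. Bandt and F. Shiha, J. Time Ser. Anal. **28**, 646 (2007).

[9] D. Ruelle, Invent. Math. **34**, 231 (1976).

[10] O. F. Bandtlow and O. Jenkinson, *On the Ruelle eigenvalue sequence*, arXiv:0802.1468.

[11] J. Slipantschuk, O. F. Bandtlow and W. Just, *On the relation between Lyapunov exponents and exponential decay of correlations*, arXiv:1209.2640.

[12] J. Slipantschuk, O. F. Bandtlow and W. Just, *Analytic expanding circle maps with explicit spectra*, arXiv:1306.0445; O. F. Bandtlow, W. Just and J. Slipantschuk, *Spectral structure of transfer operators for expanding circle maps*, arXiv:1311.3122.

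[13] D. H. Mayer, in *Ergodic Theory, Symbolic Dynamics and Hyperbolic Spaces* (Oxford University Press, 1991).

[14] F. Hofbauer and G. Keller, Math. Z. **180**, 119 (1982); G. Keller and T. Nowicki, Commun. Math. Phys. **149**, 31 (1992).

[15] P. Bidigare, P. Hanlon and D. Rockmore, Duke Math. J. **99**, 135 (1999); R. P. Stanley, Ann. Comb. **5**, 479 (2001).

[16] J. Dedecker and C. Prieur, Probab. Theory Relat. Fields **132**, 203 (2005).

[17] W. Hoeffding, Ann. Math. Stat. **19**, 546 (1948); J. R. Blum, J. Kiefer and M. Rosenblatt, Ann. Math. Stat. **32**, 485 (1961).

[18] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms* (Springer, 1975), Chap. 1.

[19] P. Faure and H. Korn, Physica D **122**, 265 (1998); M. Grendár, J. Majerová and V. Špitalský, Int. J. Bifurcation Chaos **23**, 1350147 (2013).

[20] J. Milnor, *Dynamics in One Complex Variable*, 3rd ed. (Princeton University Press, 2006), Sec. 12.
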